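\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[DIV=9]{typearea}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz-cd}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*,align=left}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{notat}[subsubsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\A}{\mathbf{A}} \nc{\G}{\mathbf{G}} \nc{\bZ}{\mathbf{Z}} \nc{\bF}{\mathbf{F}}
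\nc{\bS}{\mathbf{S}} \nc{\bN}{\mathbf{N}} \nc{\bH}{\mathbf{H}} \nc{\bL}{\mathbf{L}}
\nc{\sA}{\mathcal{A}} \nc{\sF}{\mathcal{F}} \nc{\sG}{\mathcal{G}} \nc{\sO}{\mathcal{O}}
\nc{\sP}{\mathcal{P}} \nc{\sN}{\mathcal{N}} \nc{\sW}{\mathcal{W}} \nc{\sI}{\mathcal{I}}
\nc{\sL}{\mathcal{L}} \nc{\sU}{\mathcal{U}}
\nc{\Einf}{\mathcal{E}_\infty}
\nc{\HZ}{\mathrm{H}\mathbf{Z}}
\nc{\h}{\mathrm{h}} \nc{\cl}{\mathrm{cl}} \nc{\Sm}{\mathrm{Sm}} \nc{\gl}{\mathrm{gl}_1}
\nc{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fib}{Fib}

\title[Strict units and flat $\A^1$-homotopy invariance]{Strict units and flat $\A^1$-homotopy invariance in spectral algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $\A^1$-homotopy theory built from the flat affine line over a connective $\Einf$-ring $R$ agrees with the classical theory over $\pi_0(R)$.
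The classical theory always embeds fully faithfully, and the embedding is an equivalence exactly when units are locally strict modulo nilpotents.
For animated rings this becomes an explicit condition on homotopy groups.
Our criterion replaces the $\bZ$-algebra hypothesis in a theorem of Cisinski and Khan, which we show is not sufficient.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section{Introduction}

Spectral algebraic geometry has two affine lines, and therefore two versions of $\A^1$-homotopy theory.
One of them is known to be classical over every base.
In this paper we determine the bases over which the other one is.

Let $R$ be a connective $\Einf$-ring.
An $\Einf$-$R$-algebra $A$ is \emph{fibre-smooth} if it is flat and $\pi_0(A)$ is smooth over $\pi_0(R)$.
The basic example is the polynomial algebra $R[T]=R\otimes\Sigma^\infty_+\bN$, which in general differs from the free algebra $R\{T\}$.
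Let $\bH^\flat(R)$ be the $\infty$-category of Nisnevich sheaves of spaces on fibre-smooth $R$-algebras that invert all the maps $A\to A[T]$.
Let $\bH^\cl(\pi_0(R))$ be the $\infty$-category of Morel and Voevodsky \cite{MV}.
The functor $A\mapsto\pi_0(A)$ induces an adjunction
\[
  \bL w_! : \bH^\flat(R)\rightleftarrows\bH^\cl(\pi_0(R)) : w^*.
\]
The first main theorem of Cisinski and Khan \cite{CK} has two parts.
It identifies the theory built from $R\{T\}$ with the classical one for every $R$ \cite[Thm.~2.7.2]{CK}, and it asserts that $\bL w_!$ is an equivalence when $R$ is an $\Einf$-$\bZ$-algebra \cite[Thm.~3.4.1]{CK}.
One would like to have the second part for every $R$.
Half of that statement is true:

\begin{thmX}\label{thm:A}
For every connective $\Einf$-ring $R$, the functor $w^*:\bH^\cl(\pi_0(R))\to\bH^\flat(R)$ is fully faithful and preserves colimits.
In particular, $\bH^\cl(\pi_0(R))$ is a left Bousfield localization of $\bH^\flat(R)$.
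\end{thmX}

See Theorem~\ref{thm:ff} and Corollary~\ref{cor:w}.
The other half is governed by the fact that a map out of $R[T]$ is more than an element.
Write $\ol A=\pi_0(A)_{\mathrm{red}}$, and call an element of $\ol A$ \emph{strict} if it is the image of $T$ under an $\Einf$-$R$-algebra map $R[T]\to A$.
Let $K(A)$ be the fibre of the map of spectra $\gl(A)\to\ol A{}^\times$.

\begin{thmX}\label{thm:B}
For a connective $\Einf$-ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item The functor $\bL w_!$ is an equivalence.
\item For every fibre-smooth $R$-algebra $A$, every unit of $\ol A$ is Nisnevich-locally strict.
\item For every fibre-smooth $R$-algebra $A$, every map of spectra $\HZ\to\Sigma K(A)$ becomes null over some Nisnevich cover of $A$.
\end{enumerate}
\end{thmX}

See Theorems~\ref{thm:comp} and \ref{thm:coh}.
The next result says exactly how far the criterion can be read off from homotopy groups.

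\begin{thmX}\label{thm:C}
Consider the condition
\begin{equation}\tag{$\ast$}\label{eq:star}
  H^{n+1}(\HZ;\pi_n(R))=0\quad\text{for every } n\ge1.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:star} holds, then $\bL w_!$ is an equivalence.
\item The converse holds if $R$ underlies an animated (simplicial commutative) ring.
\item In general, \eqref{eq:star} holds if and only if $\bL w_!$ is an equivalence over every truncation $\tau_{\le n}(R)$.
\item There are two $\Einf$-$\bF_3$-algebras with the same graded homotopy ring such that $\bL w_!$ is an equivalence over one and not over the other.
\end{enumerate}
\end{thmX}

See Subsect.~\ref{ssec:num} and Proposition~\ref{prop:odd}.
For example, over an animated $\bF_2$-algebra $R$, the functor $\bL w_!$ is an equivalence if and only if $R$ is discrete.
So the $\bZ$-algebra hypothesis does not suffice, although an additive form of it is necessary:

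\begin{thmX}\label{thm:D}\leavevmode
\begin{enumerate}
\item If $\bL w_!$ is an equivalence, then $R$ is Nisnevich-locally a generalized Eilenberg--Mac Lane spectrum.
\item Let $k$ be an algebraically closed field of characteristic $2$, and let $R=k\otimes_{k[x]}k$ (derived tensor product).
Then there is no equivalence of $\infty$-categories between $\bH^\flat(R)$ and $\bH^\cl(k)$.
\end{enumerate}
\end{thmX}

See Theorem~\ref{thm:gem} and Proposition~\ref{prop:counter}.
Part (i) excludes the sphere spectrum $\bS$, its truncations $\tau_{\le n}\bS$ for $n\ge1$, and $\mathrm{MU}$, $\mathrm{ku}$, $\mathrm{ko}$ and $\mathrm{tmf}$.
Part (ii) shows that the second part of the theorem of Cisinski and Khan is false as stated; Remark~\ref{rem:gap} locates the gap.
Their comparison for $R\{T\}$ is neither affected nor used here.
Khan's earlier comparison for simplicial commutative rings \cite{KhanThesis} uses only smooth simplicial algebras and their morphisms, and is also unaffected.

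The statement \cite[Thm.~3.4.1]{CK} allows smaller sites as well, the smallest being that of \'etale algebras over the polynomial algebras $R[T_1,\ldots,T_n]$.
Theorem~\ref{thm:A}, Theorem~\ref{thm:D}(i) and the equivalence of (i) and (ii) in Theorem~\ref{thm:B} hold for that site too.
There the $\bZ$-algebra hypothesis is neither sufficient nor necessary:

\begin{thmX}\label{thm:E}
Work on the site of \'etale algebras over polynomial $R$-algebras.
\begin{enumerate}
\item If $R$ is an $\Einf$-$\bZ$-algebra, then $\bL w_!$ is an equivalence if and only if every element of $\ol R$ is Nisnevich-locally strict.
This holds for all animated rings, and fails for $\bF_2\{x\}[x^{-1}]$.
\item There is a connective $\Einf$-ring, admitting no $\Einf$-$\bZ$-algebra structure, over which $\bL w_!$ is an equivalence.
\end{enumerate}
\end{thmX}

See Corollary~\ref{cor:Z}, Example~\ref{exam:free} and Proposition~\ref{prop:nonZ}.
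We leave open whether an example as in (ii) exists for the site of all fibre-smooth algebras.

The plan of studying the fibres of a comparison map between affine lines, and of contracting the fibre over zero by scalar multiplication, is taken from \cite[Lem.~3.3.4]{CK}.
The new point in the proof of Theorem~\ref{thm:B} is that no group structure on the flat line is needed to move between fibres: local lifts of $T\mapsto1-T$ are automatically \'etale, and this is enough.
Strict units were introduced by Hopkins and Lurie, and have been computed in many cases by Fung \cite{Fung} and Carmeli \cite{Carmeli}.
Fung's work describes the interplay with Dyer--Lashof operations that underlies our examples.
That the additive group does not lift to the sphere is due to Lurie \cite[Prop.~1.6.20]{Ell}; see Szafarczyk \cite{Szafarczyk} for related obstructions to lifting schemes.

\subsection*{Outline}

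In Sect.~\ref{sec:emb} we construct the comparison with the classical theory over $\ol R$ and prove that its right adjoint is fully faithful.
The key object is a presheaf of rings with a multiplicative section, which plays the role of the Witt vectors with their Teichm\"uller map.
Sect.~\ref{sec:comp} proves the criterion in terms of strict units.
Sect.~\ref{sec:obs} translates it into obstruction theory, using Thom spectra to realize obstruction classes by fibre-smooth algebras.
Sect.~\ref{sec:ex} contains three examples.

\subsection*{Notation and conventions}

We follow \cite{HA} for higher algebra.
Algebras are connective $\Einf$-algebras unless otherwise stated, and spectral schemes are affine.
For $X=\Spec(A)$ we set $X_\cl=\Spec(\pi_0(A))$ and $\ol X=\Spec(\ol A)$.
A finite family of \'etale maps to $X$ is a \emph{Nisnevich covering} if every field-valued point of $X$ lifts to one of its members.
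The word \emph{locally} refers to this topology, and we replace a covering by its disjoint union when convenient.
For a spectrum or abelian group $E$ we write $H^n(\HZ;E)=\pi_0\Maps(\HZ,\Sigma^nE)$.
We abbreviate ``generalized Eilenberg--Mac Lane spectrum'' to \emph{GEM}; this means a product of shifts of Eilenberg--Mac Lane spectra.
Every $\HZ$-module is a GEM, and so is every retract of a GEM.
References to \cite{CK} are to the arXiv version.

\section{Embedding of classical motivic homotopy theory}\label{sec:emb}

Throughout the paper we fix $S=\Spec(R)$, with $R$ a connective $\Einf$-ring.

\subsection{Flat sites}

\begin{notat}
Let $\Sm^\flat_{/S}$ be the $\infty$-category of fibre-smooth affine spectral $S$-schemes.
It contains $\A^{n,\flat}_S=\Spec(R[T_1,\ldots,T_n])$ and $\G^\flat_{m,S}=\Spec(R[T^{\pm1}])$.
An object is \emph{standard} if it admits an \'etale $S$-morphism to some $\A^{n,\flat}_S$.
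If $R$ is discrete, then $\Sm^\flat_{/S}$ is the usual category $\Sm_{/S}$ of smooth affine schemes.
\end{notat}

\begin{defn}
A \emph{flat site} is a full subcategory $\sA_{/S}\subseteq\Sm^\flat_{/S}$ that contains $S$ and $\A^{1,\flat}_S$, is closed under finite products, and contains every affine spectral scheme \'etale over one of its objects.
The largest flat site is $\Sm^\flat_{/S}$.
The smallest, denoted $\sA^{\flat,0}_{/S}$, consists of the standard objects.
\end{defn}

Flat sites are the $\flat$-narrow subcategories of \cite[Def.~3.2.4]{CK} that are closed under products.

\begin{rem}\label{rem:mult}
The maps of pointed monoids $T\mapsto T_1T_2$, $T\mapsto0$ and $T\mapsto1$ give a multiplication on $\A^{1,\flat}_S$ and two sections $s_0,s_1$.
Multiplication by $s_1$ is the identity, and multiplication by $s_0$ is constant with value $s_0$.
We will not assume that there is an addition.
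\end{rem}

\begin{lem}\label{lem:etale}\leavevmode
\begin{enumerate}
\item For any affine spectral scheme $X$, the functor $V\mapsto\ol V$ is an equivalence from affine \'etale $X$-schemes to affine \'etale $\ol X$-schemes, under which Nisnevich coverings correspond.
For $V\to X$ \'etale and any $Y\to X$ we have $\Maps_X(Y,V)\simeq\Maps_{\ol X}(\ol Y,\ol V)$.
\item A morphism $f$ in $\Sm^\flat_{/S}$ is \'etale, resp.\ invertible, as soon as $\ol f$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence of (i) combines \cite[Thm.~7.5.0.6]{HA} with the invariance of the \'etale site under nil-thickenings.
The second follows by applying the first to $Y$.

For (ii), let $f:X\to Y$ have \'etale reduction.
Then $f_\cl$ is a morphism of smooth $S_\cl$-schemes that is \'etale on every fibre, so it is \'etale.
Flatness over $S$ gives $\pi_*(\sO_X)\simeq\pi_*(\sO_Y)\otimes_{\pi_0(\sO_Y)}\pi_0(\sO_X)$, so $f$ is \'etale.
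The claim about invertibility now follows from (i).
\end{proof}

\subsection{Motivic spaces}

Fix a flat site $\sA_{/S}$.

\begin{notat}
Let $\h_X$ be the presheaf represented by $X\in\sA_{/S}$.
A presheaf of spaces on $\sA_{/S}$ is \emph{motivic} if it is a Nisnevich sheaf and inverts the projections $X\times_S\A^{1,\flat}_S\to X$.
We write $\bH(\sA_{/S})$ for the $\infty$-category of motivic presheaves and $\bL$ for the localization functor.
A \emph{motivic equivalence} is a map inverted by $\bL$.
Thus $\bH^\flat(R)=\bH(\Sm^\flat_{/S})$ and $\bH^\cl(\pi_0(R))=\bH(\Sm_{/S_\cl})$.
\end{notat}

\begin{defn}
A presheaf $\sP$ is \emph{$\A^1$-contractible} if there are a point $x\in\sP(S)$ and a map $\h_{\A^{1,\flat}_S}\times\sP\to\sP$ whose restrictions along $s_1$ and $s_0$ are homotopic to the identity and to the constant map $x$, respectively.
\end{defn}

Finite products of such presheaves are $\A^1$-contractible.
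If $\sP$ is $\A^1$-contractible, then the projection $\sP\times\sG\to\sG$ is an $\A^1$-homotopy equivalence, hence a motivic equivalence, for every presheaf $\sG$.

\begin{lem}\label{lem:local}
Let $\varphi:\sF\to\sG$ be a map of presheaves.
Call a section $\h_Y\to\sG$ \emph{trivializing} if $\sF\times_\sG\h_Y\simeq\sP\times\h_Y$ over $\h_Y$ for some $\A^1$-contractible $\sP$.
If every section of $\sG$ is locally trivializing, then $\varphi$ is a motivic equivalence, and every section of $\sG$ lifts locally to $\sF$.
\end{lem}

\begin{proof}
The trivializing sections form a subpresheaf $\sG'\subseteq\sG$.
By hypothesis this inclusion is a Nisnevich-local equivalence, and so is its base change $\sF\times_\sG\sG'\to\sF$.
By universality of colimits of presheaves, $\sF\times_\sG\sG'\to\sG'$ is a colimit of maps $\sP\times\h_Y\to\h_Y$, hence a motivic equivalence.
The last claim holds because each $\sP$ has a point.
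\end{proof}

\subsection{Reduction}

It will be convenient to compare with $\ol S$ first, and to return to $S_\cl$ in Corollary~\ref{cor:w}.

\begin{constr}
For $X\in\sA_{/S}$ we have $\ol X=X\times_S\ol S$, since $X$ is flat over $S$ and smooth schemes over a reduced scheme are reduced.
So $X\mapsto\ol X$ is a functor $r:\sA_{/S}\to\Sm_{/\ol S}$ that preserves finite products.
Let $r^*$ denote restriction of presheaves along $r$, and $r_!$ its left adjoint.
We have $r_!\h_X=\h_{\ol X}$, and we denote the unit map by
\[
  \rho_X:\h_X\to r^*\h_{\ol X}.
\]
We write $\sO=r^*\h_{\A^1}$ for the presheaf of rings $\Spec(A)\mapsto\ol A$.
\end{constr}

\begin{lem}\label{lem:r}\leavevmode
\begin{enumerate}
\item The functors $r_!$ and $r^*$ preserve colimits, finite products and motivic equivalences.
\item If $V\to X$ is \'etale, then $\rho_V$ is the base change of $\rho_X$ along $r^*\h_{\ol V}\to r^*\h_{\ol X}$.
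\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) restates Lemma~\ref{lem:etale}(i).
Both functors preserve colimits, and $r^*$ preserves limits.
The functor $r_!$ preserves finite products because $r$ does.
It preserves motivic equivalences because $r$ preserves \v{C}ech nerves of Nisnevich coverings and sends $\A^{1,\flat}_S$ to $\A^1_{\ol S}$.

It remains to check that $r^*$ sends the generating motivic equivalences to motivic equivalences.
A covering sieve of $\h_Z$ goes to a subpresheaf of $r^*\h_Z$ that locally contains every section, since Nisnevich coverings of $\ol Y$ lift to $Y$.
The projection $\h_{\A^1}\times\h_Z\to\h_Z$ goes to $\sO\times r^*\h_Z\to r^*\h_Z$, and $\sO$ is $\A^1$-contractible via $(\lambda,f)\mapsto\ol\lambda f$.
\end{proof}

We therefore have an adjunction
\[
  \bL r_!:\bH(\sA_{/S})\rightleftarrows\bH(\Sm_{/\ol S}):r^*,
\]
in which $r^*$ commutes with $\bL$ and so preserves colimits.
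Its unit at $\bL\h_X$ is $\bL(\rho_X)$.

\subsection{Full faithfulness}

\begin{thm}\label{thm:ff}
For every flat site, the functor $r^*:\bH(\Sm_{/\ol S})\to\bH(\sA_{/S})$ is fully faithful.
Its essential image consists of the objects that are local with respect to all the maps $\rho_X$.
\end{thm}

We study the counit $\Phi\to\mathrm{id}$, where $\Phi=r_!r^*$ is regarded as an endofunctor of presheaves on $\Sm_{/\ol S}$.

\begin{lem}\label{lem:counit etale}
If $Z\to Z'$ is an \'etale morphism in $\Sm_{/\ol S}$, then $\Phi(\h_Z)\simeq\Phi(\h_{Z'})\times_{\h_{Z'}}\h_Z$ over $\h_Z$.
\end{lem}

\begin{proof}
For a presheaf $\sG$ over $r^*\h_{Z'}$, consider the canonical map
\[
  r_!(\sG\times_{r^*\h_{Z'}}r^*\h_Z)\to r_!(\sG)\times_{\h_{Z'}}\h_Z.
\]
It suffices to show that this is always invertible, and then to take $\sG=r^*\h_{Z'}$.
Both sides preserve colimits in $\sG$, so we may assume $\sG=\h_X$.
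By Lemma~\ref{lem:etale}(i), the fibre product on the left is then represented by the \'etale $X$-scheme with reduction $\ol X\times_{Z'}Z$.
The claim follows.
\end{proof}

\begin{lem}\label{lem:witt}
There is an $\A^1$-contractible presheaf $\sI$ such that $\Phi(\h_{\A^1})\simeq\sI\times\h_{\A^1}$ over $\h_{\A^1}$.
\end{lem}

\begin{proof}
Since $\Phi$ preserves finite products, $\sW=\Phi(\h_{\A^1})$ is a ring object and the counit $e:\sW\to\h_{\A^1}$ is a homomorphism.
Applying $r_!$ to $\rho_{\A^{1,\flat}_S}$ gives a map of presheaves
\[
  \tau:\h_{\A^1}\to\sW.
\]
It is a section of $e$ by the triangle identity.
It preserves $0$ and $1$, because $s_0$ and $s_1$ map to $0$ and $1$ in $\sO$.

Let $\sI$ be the fibre of $e$ over $0$.
As $\h_{\A^1}$ is a presheaf of sets, $\sI$ is a subpresheaf of $\sW$, that is, sectionwise a union of components.
The map $\sI\times\h_{\A^1}\to\sW$, $(x,a)\mapsto x+\tau(a)$, lies over $\h_{\A^1}$.
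On each fibre it is given by a translation, so it is invertible.
Finally, the map $\h_{\A^1}\times\sW\to\sW$, $(\lambda,x)\mapsto\tau(\lambda)x$, preserves $\sI$.
It is the identity at $\lambda=1$ and is zero at $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $Z$ be affine and \'etale over $\A^n_{\ol S}$.
By the two lemmas and the compatibility of $\Phi$ with products, the counit $\Phi(\h_Z)\to\h_Z$ is the projection $\sI^n\times\h_Z\to\h_Z$.
It is thus a motivic equivalence.
By Zariski descent the objects $\bL\h_Z$ generate $\bH(\Sm_{/\ol S})$ under colimits.
Since $\bL r_!$ and $r^*$ preserve colimits, the counit $\bL r_!r^*\to\mathrm{id}$ is invertible.

It follows that $\bL r_!$ inverts each $\bL(\rho_X)$, so objects in the image of $r^*$ are local for the $\rho_X$.
Conversely, the unit $\sF\to r^*\bL r_!(\sF)$ is always a colimit of maps $\bL(\rho_X)$.
If $\sF$ is local for these maps, then the unit has a retraction.
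Hence $\sF$ lies in the image, which is closed under retracts.
\end{proof}

\begin{rem}
As both adjoints preserve colimits, the adjunction can be tensored with any presentable $\infty$-category $\mathbf{V}$.
So $r^*$ is also fully faithful on $\mathbf{V}$-valued motivic sheaves.
\end{rem}

\section{Comparison with classical motivic homotopy theory}\label{sec:comp}

\subsection{Strict functions}

We continue with an arbitrary flat site $\sA_{/S}$.

\begin{defn}
For $Y\in\sA_{/S}$, a function $f\in\sO(Y)$ is \emph{strict} if it lifts to an $S$-morphism $Y\to\A^{1,\flat}_S$.
The lifts of $f$ form a presheaf over $\h_Y$,
\[
  \sF_f=\h_{\A^{1,\flat}_S}\times_{\sO}\h_Y,
\]
where the fibre product is formed along $\rho_{\A^{1,\flat}_S}$ and $f$.
Let $\sN\subseteq\h_{\A^{1,\flat}_S}$ be the subpresheaf of sections mapping to $0\in\sO$, so that $\sF_0=\sN\times\h_Y$.
\end{defn}

For $Y=\Spec(A)$, a lift is the same as a map of $\Einf$-rings $\bS[T]\to A$.
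So strictness does not depend on the base.
Multiplication by $\A^{1,\flat}_S$ preserves $\sN$, and Remark~\ref{rem:mult} shows that $\sN$ is $\A^1$-contractible.

\begin{constr}\label{constr:corr}
Suppose that all units in $\sO$ are locally strict.
Let $U\subseteq\A^{1,\flat}_S$ be the open where $1-T$ is invertible.
Applying the hypothesis to the unit $1-T\in\sO(U)$, we find a Nisnevich cover $a:V\to U$ and an $S$-morphism $b:V\to\G^\flat_{m,S}$ with $\ol b=1-\ol a$.
The morphism $b$ is \'etale by Lemma~\ref{lem:etale}(ii).
\end{constr}

\begin{lem}\label{lem:fibres}
Suppose that all units in $\sO$ are locally strict.
Then for every $Y\in\sA_{/S}$ and $f\in\sO(Y)$, there is locally on $Y$ an isomorphism $\sF_f\simeq\sN\times\h_Y$ over $\h_Y$.
\end{lem}

\begin{proof}
Assume first that $1-f$ is a unit.
Then $f:\ol Y\to\ol U$ lifts locally to a morphism $v:\ol Y\to\ol V$.
Applying Lemma~\ref{lem:r}(ii) to the \'etale morphisms $a$ and $b$ gives
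\[
  \sF_f\simeq\h_V\times_{r^*\h_{\ol V}}\h_Y\simeq\sF_{1-f}.
\]
In particular, $\sF_0\simeq\sF_1$ locally.

Next assume that $f$ is a unit, so that locally it lifts to $\A^{1,\flat}_S$.
Multiplication by the lift is an endomorphism of $Y\times_S\A^{1,\flat}_S$ over $Y$, and it is invertible by Lemma~\ref{lem:etale}(ii).
It covers multiplication by $f$ on $\h_Y\times\sO$, so it identifies $\sF_1$ with $\sF_f$.
Thus $\sF_f\simeq\sF_0$ locally.

In general, $Y$ is covered by the open where $f$ is a unit and the open where $1-f$ is a unit.
On the former we are done.
On the latter we have locally $\sF_f\simeq\sF_{1-f}\simeq\sF_0$.
\end{proof}

\subsection{The comparison}

\begin{thm}\label{thm:comp}
For a flat site $\sA_{/S}$, the following conditions are equivalent:
\begin{enumerate}
\item The functor $\bL r_!:\bH(\sA_{/S})\to\bH(\Sm_{/\ol S})$ is an equivalence.
\item For every $Y\in\sA_{/S}$, every unit of $\sO(Y)$ is locally strict.
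\item For every $Y\in\sA_{/S}$, every element of $\sO(Y)$ is locally strict.
\item For all $X,Y\in\sA_{/S}$, every $\ol S$-morphism $\ol Y\to\ol X$ lifts, locally on $Y$, to an $S$-morphism $Y\to X$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

Assume (i).
Over a reduced ring, adjoining a polynomial variable creates no new units.
Hence $\h_{\G_m}$ is motivic over $\ol S$, and $\sO^\times=r^*\h_{\G_m}$ is motivic over $S$.
Let $\sG\subseteq\sO^\times$ be the subsheaf of locally strict units.
A unit on $Y\times_S\A^{1,\flat}_S$ is pulled back from its restriction along $s_0$, and that restriction is locally strict if the unit is.
So $\sG$ is motivic.
The map $\rho_{\G^\flat_{m,S}}$ factors through $\sG$, and therefore so does the unit map $\bL\h_{\G^\flat_{m,S}}\to\sO^\times$.
The latter is invertible by (i), so $\sG=\sO^\times$.
This is (ii).

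Assume (ii).
Lemma~\ref{lem:fibres} gives (iii), since $\sN$ has a point.
We claim that $\rho_X$ satisfies the hypothesis of Lemma~\ref{lem:local} for every $X\in\sA_{/S}$.
Suppose first that $X$ is \'etale over $\A^{n,\flat}_S$.
Let $\ol Y\to\ol X$ have coordinates $f_1,\ldots,f_n$.
By Lemma~\ref{lem:r}(ii), the corresponding base change of $\rho_X$ is the product of the $\sF_{f_i}$ over $\h_Y$.
This is locally $\sN^n\times\h_Y$ by Lemma~\ref{lem:fibres}.

For general $X$, the scheme $\ol X$ has \'etale coordinates Zariski-locally.
By (iii) they are locally strict, and by Lemma~\ref{lem:etale}(ii) their lifts define \'etale morphisms to flat affine spaces.
So $X$ has a Nisnevich covering by standard objects $X_i$.
Any morphism $\ol Y\to\ol X$ factors locally through some $\ol{X_i}$, and there the base change of $\rho_X$ agrees with that of $\rho_{X_i}$ by Lemma~\ref{lem:r}(ii).
This proves the claim.

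Lemma~\ref{lem:local} now gives (iv), and shows that each $\rho_X$ is a motivic equivalence.
By Theorem~\ref{thm:ff}, $r^*$ is then fully faithful and essentially surjective, which is (i).
\end{proof}

\begin{cor}\label{cor:w}
Let $w:\sA_{/S}\to\Sm_{/S_\cl}$ be the functor $X\mapsto X_\cl$.
Then $w^*:\bH(\Sm_{/S_\cl})\to\bH(\sA_{/S})$ is fully faithful and preserves colimits.
Its left adjoint $\bL w_!$ is an equivalence if and only if $\bL r_!$ is.
\end{cor}

\begin{proof}
The adjunction exists because $w$ preserves \v{C}ech nerves of Nisnevich coverings and projections from the affine line.
We have $r=q\circ w$, where $q:\Sm_{/S_\cl}\to\Sm_{/\ol S}$ is the reduction functor for the discrete ring $\pi_0(R)$.
Over a discrete ring every function is strict, so $\bL q_!$ is an equivalence by Theorem~\ref{thm:comp}.
Now apply Theorem~\ref{thm:ff}.
\end{proof}

When these conditions are satisfied we say that \emph{comparison holds} for $\sA_{/S}$.
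We say that it holds for $R$ when it holds for $\Sm^\flat_{/S}$.

\subsection{The standard site over $\bZ$}

\begin{cor}\label{cor:Z}
Let $R$ be an $\Einf$-$\bZ$-algebra.
Comparison holds for $\sA^{\flat,0}_{/S}$ if and only if every element of $\ol R$ is locally strict.
In particular, it holds if $R$ underlies an animated ring.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{thm:comp}(iii) for $Y=S$.
Conversely, let $B$ be \'etale over $R[T_1,\ldots,T_n]$ and let $f\in\ol B$.
Choose a surjection onto $\ol R[T_1,\ldots,T_n]$ from a polynomial ring over $\bZ$, sending each variable to some $T_i$ or to an element of $\ol R$.
\'Etale algebras lift along surjections \cite[Tag~04D1]{Stacks}, and descend to finitely many variables.
We thus obtain an \'etale map of ordinary rings $P=\bZ[x_1,\ldots,x_m]\to Q$, a homomorphism $Q\to\ol B$ sending each $x_j$ to a locally strict element, and $f_0\in Q$ mapping to $f$.

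After replacing $B$ by a Nisnevich cover, the images of the $x_j$ are strict.
Since $B$ is an $\Einf$-$\bZ$-algebra, this gives a map of $\Einf$-rings $P\to B$.
It extends to a lift $Q\to B$ of $Q\to\ol B$ by Lemma~\ref{lem:etale}(i).
Composing with $\bZ[T]\to Q$, $T\mapsto f_0$, shows that $f$ is strict.

The last assertion holds because $\bZ[T]$ is the free animated ring on one generator.
\end{proof}

\begin{exam}\label{exam:free}
Let $R=\bF_2\{x\}[x^{-1}]$, so that $\ol R=\pi_0(R)=\bF_2[x^{\pm1}]$.
We have $\pi_1(\bF_2\{x\})=\bigoplus_nH_1(\Sigma_n;\bF_2)$.
The nonzero class in $H_1(\Sigma_2;\bF_2)$ is detected by the sign character, so it survives the inversion of $x$.
By faithful flatness it survives in every Nisnevich cover $R'$ of $R$.
Hence $\bF_2\{x\}\to R'$ does not factor through the discrete ring $\bF_2[T]$, and $x$ is not locally strict.
Comparison fails for every flat site over this $\bZ$-algebra.
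\end{exam}

\section{Obstructions to strictness}\label{sec:obs}

\subsection{The spectrum of units}

We first collect some standard facts.

\begin{rem}\label{rem:units}\leavevmode
\begin{enumerate}
\item For an $R$-algebra $A$ there is an adjunction isomorphism $\Maps_R(R[T^{\pm1}],A)\simeq\Maps(\HZ,\gl(A))$.
So a unit of $\ol A$ is strict if and only if it lies in the image of $H^0(\HZ;\gl(A))$.

\item For a connective $A$-module $M$, the trivial square-zero extension satisfies
\[
  \gl(A\oplus M)\simeq\gl(A)\oplus M,
\]
naturally in $M$.
Indeed, the fibre of the split map to $\gl(A)$ is connective, additive in $M$, and has underlying space $\Omega^\infty M$.
A product-preserving functor from an additive $\infty$-category to spaces lifts uniquely to connective spectra.

\item There is an $R$-algebra map $R[T]\to R\oplus R$ lifting $s_0$ and sending $T$ to the square-zero generator $\varepsilon$.
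Indeed, the map of graded algebras $R\{T\}\to R[T]$ is invertible in weights $\le1$, and discarding the weights $\ge2$ in $R\{T\}$ yields $R\oplus R$.

\item The integral homology groups $H_n(\HZ)$ are finite for $n>0$, and $p$-torsion first occurs for $n=2p-2$.
By the universal coefficient theorem,
\[
  H^{n+1}(\HZ;M)\simeq\Hom(H_{n+1}(\HZ),M)\oplus\Ext(H_n(\HZ),M).
\]
In particular, if $A$ is flat over $R$, then $H^m(\HZ;\pi_n(A))\simeq H^m(\HZ;\pi_n(R))\otimes_{\pi_0(R)}\pi_0(A)$.
\end{enumerate}
\end{rem}

\begin{constr}\label{constr:thom}
A map of spectra $c:\HZ\to\Sigma\gl(A)$ has a Thom spectrum $M(c)$, which is an $\Einf$-$A$-algebra.
For every $A$-algebra $B$, the space $\Maps_A(M(c),B)$ is naturally the space of null-homotopies of the composite $\HZ\to\Sigma\gl(B)$; see \cite{ABGHR} or \cite[Sect.~3]{ACB}.

As a module, $M(c)$ is a colimit of copies of $A$ indexed by the discrete space $\bZ$, so it is free.
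The image of $c$ in $H^1(\HZ;\pi_0(A)^\times)=\Ext(\bZ,\pi_0(A)^\times)$ is zero, so $M(c)\otimes_A\pi_0(A)\simeq\pi_0(A)[t^{\pm1}]$.
Thus $M(c)$ is fibre-smooth over $A$.
\end{constr}

Recall that $K(A)=\Fib(\gl(A)\to\ol A{}^\times)$.

\begin{thm}\label{thm:coh}
Comparison holds for $R$ if and only if, for every fibre-smooth $R$-algebra $A$, every class in $H^1(\HZ;K(A))$ vanishes locally.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:comp} and the natural exact sequence
\[
  H^0(\HZ;\gl(A))\to\ol A{}^\times\to H^1(\HZ;K(A)).
\]

Conversely, suppose that comparison holds for $R$, and let $c:\HZ\to\Sigma K(A)$ be given.
Fibre-smooth $A$-algebras are fibre-smooth over $R$.
So condition (ii) of Theorem~\ref{thm:comp} holds over $\Spec(A)$, and hence so does condition (iv).
Let $M$ be the Thom spectrum of the composite of $c$ with $\Sigma K(A)\to\Sigma\gl(A)$.
The canonical null-homotopy of $\HZ\to\Sigma\ol A{}^\times$ defines an $\ol A$-algebra map $\ol M\to\ol A$.
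By (iv) it lifts to an $A$-algebra map $M\to A'$, for some Nisnevich cover $A'$ of $A$.
This is a null-homotopy of $\HZ\to\Sigma\gl(A')$ lifting the canonical one in $\Sigma\ol{A'}{}^\times$.
Equivalently, it is a null-homotopy of $c$ in $\Sigma K(A')$.
\end{proof}

\subsection{Eilenberg--Mac Lane spectra}

\begin{thm}\label{thm:gem}
Suppose that comparison holds for some flat site over $S$.
Then there is a Nisnevich cover $R\to R'$ such that $R'$ is a retract of $R'\otimes\HZ$ as an $R'$-module.
In particular, every $R'$-module is a GEM.
\end{thm}

\begin{proof}
Take $a:V\to U$ and $b:V\to\G^\flat_{m,S}$ as in Construction~\ref{constr:corr}.
The section $s_0:S\to U$ lifts to $v:\Spec(R')\to V$ for some Nisnevich cover $R'$ of $R$.
Since $a$ and $b$ are \'etale, we obtain an isomorphism of cotangent complexes
\[
  R'\otimes_Rs_0^*\sL_{\A^{1,\flat}_S/S}\simeq v^*\sL_{V/S}\simeq(bv)^*\sL_{\G^\flat_{m,S}/S}.
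\]
By Remark~\ref{rem:units}(i) and (ii), the right-hand side corepresents $M\mapsto\Maps(\HZ,M)$ on connective $R'$-modules.
So it is $R'\otimes\HZ$ (compare \cite{BM}).
On the other hand, Remark~\ref{rem:units}(iii) gives an $R$-linear map $s_0^*\sL_{\A^{1,\flat}_S/S}\to R$ sending $dT$ to $1$.
This map has a section, so $R'$ is a retract of the left-hand side.
Tensoring with an $R'$-module $M$ shows that $M$ is a retract of $M\otimes\HZ$.
\end{proof}

\begin{rem}
By faithful flatness of $R\to R'$, it follows that $\pi_i(\bS)\to\pi_i(R)$ is zero for $i>0$, and that $R$ is acyclic for the Morava K-theories of all finite positive heights.
This excludes the examples listed after Theorem~\ref{thm:D}.
\end{rem}

\subsection{The numerical criterion}\label{ssec:num}

The difficulty in showing that an obstruction group must vanish is that its classes might be killed by lower homotopy groups of $\gl$.
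We rule this out by restricting to dual numbers, where $\gl$ becomes additive.

\begin{prop}\label{prop:tangent}
Suppose that comparison holds for $R$, and let $n\ge1$.
If the map
\[
  H^1(\HZ;\tau_{\ge n}\gl(R[T]))\to H^{n+1}(\HZ;\pi_n(R[T]))
\]
is surjective, then $H^{n+1}(\HZ;\pi_n(R))=0$.
\end{prop}

\begin{proof}
Let $y\in H^{n+1}(\HZ;\pi_n(R))$, and choose a preimage $c$ of $yT$.
The map $\tau_{\ge n}\gl\to\gl$ factors through $K$.
So by Theorem~\ref{thm:coh}, the image of $c$ in $H^1(\HZ;\gl(B))$ vanishes for some Nisnevich cover $R[T]\to B$.

Choose a Nisnevich cover $R'$ of $R$ over which the zero section lifts to $\Spec(B)$.
By Theorem~\ref{thm:gem} we may assume that $R'$ is a GEM.
By Lemma~\ref{lem:etale}(i), the map $R[T]\to R'\oplus R'$, $T\mapsto\varepsilon$, extends over $B$.
Push $c$ forward along this map and project to the second summand of
\[
  \gl(R'\oplus R')\simeq\gl(R')\oplus R'.
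\]
The result is a class $c'\in H^1(\HZ;\tau_{\ge n}R')$ that maps to $y$ in $H^{n+1}(\HZ;\pi_n(R'))$ and to zero in $H^1(\HZ;R')$.
Since $R'$ is a GEM, $\tau_{\ge n}R'$ is a summand of $R'$, and so $c'=0$.
Thus $y$ vanishes over $R'$, and $y=0$ by faithful flatness and Remark~\ref{rem:units}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)--(iii)]
Assume \eqref{eq:star}, and let $A$ be fibre-smooth.
A unit of $\ol A$ lifts to $\pi_0(A)^\times$, and so gives a map $\HZ\to\tau_{\le0}\gl(A)$.
The obstruction to lifting a map from $\tau_{\le n-1}\gl(A)$ to $\tau_{\le n}\gl(A)$ lies in $H^{n+1}(\HZ;\pi_n(A))$, which is zero by Remark~\ref{rem:units}(iv).
Passing to the limit, we see that the unit is strict.
Theorem~\ref{thm:comp} gives (i).

If $R$ underlies an animated ring, then so does $R[T]$.
The units of an animated ring form an animated abelian group, so $\gl(R[T])$ is an $\HZ$-module.
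Its Postnikov tower splits, and Proposition~\ref{prop:tangent} applies for every $n$.
This gives (ii).

For (iii), note that \eqref{eq:star} passes to truncations, so that one direction follows from (i).
For the other, apply Proposition~\ref{prop:tangent} to $\tau_{\le n}(R)$ in its top degree $n$, where the map in question is bijective.
\end{proof}

\begin{rem}
By Remark~\ref{rem:units}(iv), condition \eqref{eq:star} says that for every $n\ge1$ the group $\pi_n(R)$ has no $p$-torsion when $p$ divides $|H_{n+1}(\HZ)|$, and is $p$-divisible when $p$ divides $|H_n(\HZ)|$.
It holds, for instance, if every prime $p\le(n+3)/2$ acts invertibly on $\pi_n(R)$.
\end{rem}

\begin{cor}
Suppose that $2=0$ in $\pi_0(R)$, and that $R$ is either truncated or animated.
Then comparison holds for $R$ if and only if $R$ is discrete.
\end{cor}

\begin{proof}
For $n\ge1$ the class $\mathrm{Sq}^{n+1}\in H^{n+1}(\HZ;\bF_2)$ is nonzero.
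So $H^{n+1}(\HZ;\pi_n(R))$ vanishes only if $\pi_n(R)$ does.
Use Theorem~\ref{thm:C}(ii) in the animated case, and Proposition~\ref{prop:tangent} for the top homotopy group in the truncated case.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{An animated counterexample}

\begin{prop}\label{prop:counter}
Let $k$ be an algebraically closed field of characteristic $2$, and let $R=k\otimes_{k[x]}k$.
Then $\bH^\cl(k)$ has exactly two subterminal objects up to isomorphism, while $\bH^\flat(R)$ has at least three.
\end{prop}

\begin{proof}
In either $\infty$-category, the subterminal objects are the motivic presheaves all of whose values are empty or contractible.
Every nonempty smooth $k$-scheme has a $k$-point.
So a subterminal object of $\bH^\cl(k)$ with a section over a nonempty scheme has one over $\Spec(k)$, and is terminal.
The only other one is the initial sheaf.

The nonzero homotopy groups of $R$ are $\pi_0=\pi_1=k$, and the $k$-algebra structure gives a splitting $\gl(R)\simeq k^\times\oplus\Sigma k$.
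The nonzero class $\mathrm{Sq}^2\in H^2(\HZ;\bF_2)\subseteq H^2(\HZ;k)$ thus defines a map $c:\HZ\to\Sigma\gl(R)$ that is not null.
By Construction~\ref{constr:thom}, $X=\Spec(M(c))$ is fibre-smooth over $S$, has $X_\cl\simeq\G_{m,k}$, and has no section.

Let $\sU(Y)$ be a point if $Y$ locally admits an $S$-morphism to $X$, and empty otherwise.
This is a Nisnevich sheaf.
It is $\A^{1,\flat}$-invariant because there are morphisms in both directions between $Y$ and $Y\times_S\A^{1,\flat}_S$.
We have $\sU(X)\neq\varnothing$, so $\sU$ is not initial.
Every Nisnevich cover of $S$ splits, so $\sU(S)=\varnothing$ and $\sU$ is not terminal.
\end{proof}

\begin{rem}\label{rem:gap}
Two steps in \cite{CK} implicitly assume that functions are strict.
The first is \cite[Rem.~3.2.3]{CK}, according to which fibre-smooth schemes are locally standard.
The scheme $X$ above is a counterexample: constants from $k$ are strict, so every nonempty standard object over this $S$ has a section.
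The second is the proof of \cite[Lem.~3.3.4]{CK}, where an arbitrary fibre of $\Spec(R[T])\to\Spec(R\{T\})$ is translated to the fibre over zero.
That requires a section of the fibre, which need not exist even locally (Example~\ref{exam:free}).
\end{rem}

\subsection{Dependence on the $\Einf$-structure}

We use the Dyer--Lashof operations on the homotopy of $\Einf$-$\bF_p$-algebras, and the homology of free algebras, as described in \cite[Part~I]{CLM} and \cite[Ch.~III]{BMMS}.

\begin{prop}\label{prop:odd}
There is an $\Einf$-$\bF_3$-algebra $R$ for which comparison holds, and whose homotopy ring is that of the trivial square-zero extension $\bF_3\oplus\bF_3[3]\oplus\bF_3[14]$.
Comparison fails for the latter.
\end{prop}

\begin{proof}
In degrees below $16$, the ring $H_*(\HZ;\bF_3)$ is free graded-commutative on classes of degrees $4$ and $5$.
Hence $H^4(\HZ;\bF_3)\ne0$ and $H^{15}(\HZ;\bF_3)=0$.
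The square-zero extension is animated, so comparison fails for it by Theorem~\ref{thm:C}(ii).

Grade the free $\Einf$-$\bF_3$-algebra on a class $y$ of degree $3$ by weight.
Its weight $2$ part is zero because $y$ has odd degree.
Its weight $3$ part contains the nonzero class $z=\beta Q^3y$ of degree $14$, so it can be written as $\bF_3[14]\oplus C$ with $z$ generating the first summand.
Take the $\Einf$-quotient by $C$ in graded algebras, and then discard all weights $\ge4$.
In weights $\le3$ the quotient only replaces the weight $3$ part by the cofibre of the map from $C$.
So the resulting algebra $R$ has homotopy with basis $1,y,z$, and $z=\beta Q^3y$.

Let $A$ be fibre-smooth over $R$.
The ring $\pi_0(A)$ is reduced, and $\pi_*(A)$ is free over it on $1,y,z$.
Let $u\in\pi_0(A)^\times$ and write $\beta Q^1u=fy$ with $f\in\pi_0(A)$.
The Adem relation $Q^3\beta Q^1=\beta Q^3Q^1$ in the homology of the symmetric groups gives $\beta Q^3\beta Q^1u=0$.
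In the Cartan formula for $\beta Q^3(fy)$, all terms but $Q^0f\cdot\beta Q^3y$ vanish for degree reasons.
Hence $f^3z=0$, so that $f=0$ and $\beta Q^1u=0$.

Regard $u$ as a map $\bS\to\gl(A)$.
The obstruction to extending $\bS\to\tau_{\le3}\gl(A)$ over $\HZ$ lies in $H^3(\tau_{\ge1}\bS;\pi_3(A))$.
As $\pi_1(\bS)$ and $\pi_2(\bS)$ are $2$-groups, it is the homomorphism $u_*:\pi_3(\bS)\to\pi_3(A)$.
By adjunction, $u$ corresponds to an algebra map $\bF_3\otimes\Sigma^\infty_+QS^0\to A$ with $[1]\mapsto u$.
Therefore $u_*$ factors through the Hurewicz map to $H_3(Q_0S^0;\bF_3)$.
This group is spanned by $\beta Q^1[1]*[-3]$, whose image is $u^{-3}\beta Q^1u=0$.
So the extension exists.
The only remaining obstruction to lifting it to $\gl(A)$ lies in $H^{15}(\HZ;\pi_{14}(A))=0$.
Thus $u$ is strict, and Theorem~\ref{thm:comp} applies.
\end{proof}

\subsection{A base that is not a $\bZ$-algebra}

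\begin{prop}\label{prop:nonZ}
There is a connective $\Einf$-ring $R$ that receives no $\Einf$-map from $\bZ$, and such that comparison holds for $\sA^{\flat,0}_{/S}$.
\end{prop}

We use two results of Steinberger \cite[Ch.~III]{BMMS}.
An $\Einf$-ring with $2=0$ is a sum of shifts of $\mathrm{H}\bF_2$, and so has injective mod $2$ Hurewicz map.
In the dual Steenrod algebra $\bF_2[\xi_1,\xi_2,\ldots]$, with $|\xi_i|=2^i-1$, one has $Q^3\xi_1=\xi_1^4$.
The next lemma is a variant of Szymik's observation that the versal $\Einf$-ring of characteristic $2$ is not an $\Einf$-$\bF_2$-algebra \cite{Szymik}.

\begin{lem}\label{lem:nonZ}
There is an $\Einf$-ring $R$ with $\pi_0(R)=\pi_4(R)=\bF_2$ and with homotopy concentrated in degrees $0$, $4$ and $8$, which receives no $\Einf$-map from $\bZ$.
\end{lem}

\begin{proof}
Let $R_0$ be obtained from $\bS$ by attaching an $\Einf$-cell along $2$.
Then $\bF_2\otimes R_0$ is free on a class $x$ of degree $1$.
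So $H_*(R_0;\bF_2)$ is a polynomial ring on $x$, $Q^2x$, $Q^3x$ and classes of degree $\ge5$.
Comparing Poincar\'e series with the dual Steenrod algebra, we find that $\pi_i(R_0)=0$ for $1\le i\le3$ and that $\pi_4(R_0)$ has a single nonzero element $y$.
The truncation $R_0\to\bF_2$ sends $x$ to $\xi_1$.
The Hurewicz image of $y$ spans the kernel of this map on $H_4$, so it is $Q^3x+x^4$.
In particular $y^2\neq0$.

For $j=5,6,7$ in turn, attach $\Einf$-cells along a basis of $\pi_j$.
In degrees $\le2j$, the effect on an algebra $B$ is that of taking the cofibre of $\bigoplus\Sigma^jB\to B$.
Since $\pi_i(B)=0$ for $1\le i\le3$, this kills $\pi_j$ and does not change the other $\pi_i$ with $i\le8$.
Let $R$ be the $8$-truncation of the result.
We still have $y^2\ne0$ in $\pi_8(R)$.

Suppose given an $\Einf$-map $\bZ\to R$.
The class $\alpha=\xi_1^2$ of the subalgebra $H_*(\HZ;\bF_2)$ satisfies $Q^6\alpha=(Q^3\xi_1)^2=\alpha^4$.
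It maps to $x^2\in H_2(R;\bF_2)$, because $R\to\bF_2$ is an isomorphism on $H_2$.
Hence $(Q^3x)^2=Q^6(x^2)=x^8$ in $H_8(R;\bF_2)$.
So the Hurewicz image of $y^2$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonZ}]
Let $R$ be as in the lemma, and set $E=H^9(\HZ;\pi_8(R))$.
For a flat $R$-algebra $C$ write $C_0=\pi_0(C)$.
Since $H^4(\HZ;\bF_2)=\bF_2$, we have natural exact sequences
\begin{gather*}
  0\to C_0\to H^0(\HZ;\tau_{\le4}\gl(C))\to C_0^\times\to H^5(\HZ;\bF_2)\otimes C_0,\\
  H^0(\HZ;\gl(C))\to H^0(\HZ;\tau_{\le4}\gl(C))\xrightarrow{\ \omega\ }E\otimes C_0.
\end{gather*}
Let $d:C_0\to E\otimes C_0$ be the restriction of $\omega$; it is induced by the $k$-invariant of $\tau_{\ge4}\gl(C)$.
Every $R$-algebra is a GEM.
So Remark~\ref{rem:units}(ii) gives the following fact.
\begin{itemize}
\item[($\dagger$)] For the algebra $C\oplus C$, the map $\omega$ takes values in $E\otimes C_0\subseteq E\otimes C_0[\varepsilon]$, and $d$ vanishes on $C_0\varepsilon$.
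\end{itemize}

\emph{Step 1: the map $d$ on $R[T]$.}
Consider $d(T)\in E[T]$.
The Whitehead tower of $R$ is multiplicative, which gives a graded $\Einf$-algebra with a map
\[
  R\oplus(\tau_{\ge4}R)\,T\oplus(\tau_{\ge8}R)\,T^2\to R[T].
\]
The class $yT\in\pi_4(R[T])$ comes from the source.
By naturality of the $k$-invariant, the polynomial $d(T)$ has degree $\le2$.
Substituting $T\mapsto\varepsilon$ and using ($\dagger$), we see that its constant and linear terms vanish.
So $d(T)=\theta T^2$ for some $\theta\in E$.

\emph{Step 2: perfect algebras.}
Suppose that $C$ is flat and $C_0$ is perfect.
A unit of $C_0$ extends to a homomorphism $\bZ[1/2]\to C_0^\times$.
This lifts to $\gl(C)$, because $\HZ[1/2]$ has no cohomology with coefficients in $\bF_2$-vector spaces.
So all units are strict, and Step~1 gives $d(f)=\theta f^2$ for every unit $f$.
The formula then holds for all $f\in C_0$, since both sides are additive and, Zariski-locally, $f$ or $1+f$ is a unit.

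\emph{Step 3: descent.}
Let $B$ be \'etale over $R[T_1,\ldots,T_n]$ and let $u\in B_0^\times$.
We show that $u$ is strict, which suffices by Theorem~\ref{thm:comp}.
Let $C$ be the base change of $B$ to the monoid algebra $R[T_1^{1/2^\infty},\ldots,T_n^{1/2^\infty}]$.
It is flat over $R$, and $B_0\to C_0$ is the inclusion of $B_0$ in its perfection.
In particular the formula $d(f)=\theta f^2$ also holds for $B$.

By Step~2, $u$ is strict in $C$.
The first exact sequence and the injectivity of $B_0\to C_0$ show that $u$ lifts to a class $\tilde u\in H^0(\HZ;\tau_{\le4}\gl(B))$.
Over $C$ this class differs from a class killed by $\omega$ by some $f\in C_0$, so $\omega(\tilde u)=\theta f^2$.
If $\theta=0$ we are done.
Otherwise $g=f^2$ lies in $B_0$, since $\theta g\in E\otimes B_0$.

As $R$ is a GEM, there is a map $\HZ\to R$ inducing $1\mapsto1$.
So the unit $1+\varepsilon$ of $R\oplus R$ lifts to a map $\HZ\to\gl(R\oplus R)$.
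Multiplying $T_i$ by this lift and fixing the other variables, we obtain a map $R[T_1,\ldots,T_n]\to B\oplus B$.
By Lemma~\ref{lem:etale}(i) it extends to an $R$-algebra map $B\to B\oplus B$, given on $\pi_0$ by $b\mapsto b+\varepsilon T_i\,\partial b/\partial T_i$.
Naturality of $\omega$ and ($\dagger$) now give $T_i\,\partial g/\partial T_i=0$.
Each $T_i$ is a nonzerodivisor, so $g$ has zero differential.
Since $B_0$ is smooth over $\bF_2$, it follows that $g=h^2$ with $h\in B_0$.
Then $\omega(\tilde u-h)=0$, so $\tilde u-h$ lifts to $H^0(\HZ;\gl(B))$ and $u$ is strict.
\end{proof}

\begin{thebibliography}{ABGHR}
\small

\bibitem[ABGHR]{ABGHR} M.~Ando, A.~J.~Blumberg, D.~Gepner, M.~J.~Hopkins, C.~Rezk, \emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, J. Topol. \textbf{7} (2014).

\bibitem[AB]{ACB} O.~Antol\'in-Camarena, T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019).

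\bibitem[BM]{BM} M.~Basterra, M.~A.~Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. \textbf{249} (2005).

\bibitem[BMMS]{BMMS} R.~R.~Bruner, J.~P.~May, J.~E.~McClure, M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[Ca]{Carmeli} S.~Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.

\bibitem[CK]{CK} D.-C.~Cisinski, A.~A.~Khan, \emph{$\A^1$-homotopy invariance in spectral algebraic geometry}, arXiv:1705.03340.

\bibitem[CLM]{CLM} F.~R.~Cohen, T.~J.~Lada, J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Fu]{Fung} J.~H.~Fung, \emph{Strict units of commutative ring spectra}, arXiv:1911.11850.

\bibitem[Kh]{KhanThesis} A.~A.~Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, Ph.D. thesis, Universit\"at Duisburg-Essen, 2016.

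\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ell]{Ell} J.~Lurie, \emph{Elliptic cohomology II: Orientations}, 2018.

\bibitem[MV]{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem[St]{Stacks} The Stacks project authors, \emph{The Stacks project}.

\bibitem[Sza]{Szafarczyk} R.~Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\bibitem[Szy]{Szymik} M.~Szymik, \emph{Commutative $S$-algebras of prime characteristics and applications to unoriented bordism}, Algebr. Geom. Topol. \textbf{14} (2014).

\end{thebibliography}

\end{document}
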